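\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\bs}{\boldsymbol}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On word lengths in compact simple Lie groups and the normal subgroups of their ultraproducts}
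\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For elements $g,h$ of a compact connected simple Lie group we determine, up to a universal factor, how many conjugates of $h^{\pm1}$ are needed to write $g$. We deduce a classification of the normal subgroups of ultraproducts of these groups. Their lattice fails to be distributive exactly when the factors are projective unitary groups of unbounded rank. This settles a problem arising from work of Stolz and Thom.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is normal generation in compact simple Lie groups, uniformly in the rank. There is a quantitative question: how many conjugates of $h$ and $h^{-1}$ does it take to write a given element $g$? Its qualitative counterpart asks for the normal subgroups of an ultraproduct of such groups. We answer both.

The qualitative question was taken up by Stolz and Thom \cite{StT}. For unbounded rank their Main Theorem states that the normal closures of elements form a certain lattice $\bs M/{\equiv}$ of decreasing sequences, and that the lattice of all normal subgroups is distributive. Dowerk and Thom \cite{DT} later found a mistake in the underlying generation result, \cite[Lemma~4.15]{StT}. Schneider and Thom \cite{ScT} corrected the part of the theorem concerning finite groups, and recorded distributivity for Lie groups, \cite[Theorem~4.20]{StT}, as an open problem.

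It turns out that the answer depends on the root system. In types C and D the lattice is the one predicted in \cite{StT}. In type B there is an additional sign invariant, but the lattice is still distributive. In type A distributivity is false. All of this follows from a sandwich theorem, similar in form to that of Bass for linear groups over rings \cite{Bass}. Every normal subgroup has a level, which is an ideal of $\bs M/{\equiv}$, and the normal subgroups of a fixed level correspond to the subgroups of an explicitly described abelian group.

The model for the quantitative question is the theorem of Liebeck and Shalev \cite{LS} that a non-trivial class $C$ covers a non-abelian finite simple group $G$ in $O(\log|G|/\log|C|)$ steps. Nikolov and Segal \cite[Proposition~5.11]{NS} obtained a covering theorem for compact Lie groups, with a bound which is not sharp in its dependence on the rank. For $\PU(n)$ this was improved in \cite[Theorem~1.1]{DT}: if the largest projective singular value of $g$ is at most $m$ times the $s$-th one of $h$, then $24m\lceil n/s\rceil$ conjugates of $h^{\pm1}$ suffice. The factor $n/s$ is present however small the rank of $1-g$ may be, and even the resulting bound for covering the whole group can be too large by a factor $\log n$. We find the word length up to a universal factor, for every pair $g,h$ in every group. In particular the covering number of a class is comparable to the inverse of its normalized trace norm distance from the scalars, with no logarithm and without using $h^{-1}$.

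Several ideas come from earlier work. Generation by commuting copies of $\SU(2)$ is the method of \cite{NS,StT,DT}, and projective singular values appear in \cite{StT,DT}. Our determinant counterexample is a continuous relative of \cite[Example~1]{ScT}. Of the two inequalities governing word length, the first is a variant of the uniform submajorization of Kalton and Sukochev \cite{KS}. The second is a quantitative form of the arithmetic mean condition by which Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} describe commutators in operator ideals. The main new step is a construction of flows showing that these inequalities are sufficient, with only a constant loss.

\paragraph*{}
Section~\ref{sec:length} defines the relevant length functions and proves the lower bound on word length. Section~\ref{sec:flows} contains the construction of flows. In Section~\ref{sec:generation} we deduce the matching upper bound, Theorem~\ref{thm:word}, and the covering numbers. Section~\ref{sec:ultra} classifies the normal subgroups of ultraproducts. Main Theorem~\ref{thm:main} in the last section collects the results.

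\paragraph*{}
We use freely the structure theory of compact Lie groups, the basic properties of ultraproducts and the standard inequalities for singular values \cite{Bhatia}. The only deeper input is Thompson's exponential formula, stated as Theorem~\ref{thm:thompson}. No attempt is made to optimize constants.

\section{Length functions}\label{sec:length}

Throughout, $G$ is a compact connected quasisimple Lie group of rank $r$, with center $Z$ and a maximal torus $T$ with Lie algebra $\ft$. It is \textbf{simple} if $Z=1$. We put $[n]=\{1,\dots,n\}$, and write $f\asymp f'$ if the quantities $f,f'$ agree up to a universal factor. The angle of $\mu\in S^1$ is $\angle(\mu)=|\arg\mu|\in[0,\pi]$, and distances on $S^1$ are angular.

Let $C(h)$ be the conjugacy class of $h$ and
\[D(h):=C(h)C(h^{-1}).\]
This set is connected, symmetric, invariant under conjugation and contains $1$. We denote by $\|g\|_h$ the word length of $g$ with respect to $C(h)\cup C(h^{-1})$, and by $|g|_h$ its word length with respect to $D(h)$.

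\begin{lemma}\label{lem:twolengths}
We have $\|g\|_h\asymp\min_{m\in\mathbb Z}\left(|m|+|gh^{-m}|_h\right)$.
\end{lemma}

\begin{proof}
Clearly $\|g\|_h\le|m|+2|gh^{-m}|_h$. Conversely, every conjugate of $h^{\pm1}$ lies in $D(h)h^{\pm1}$. As $D(h)$ is invariant under conjugation, a product of $k$ such conjugates lies in $D(h)^kh^m$ for some $|m|\le k$.
\end{proof}

\subsection{The profile of an element}

Suppose first that $r\ge9$. Then $G$ is a central quotient of one of the groups $\SU(r+1)$, $\Spin(2r+1)$, $\Sp(2r)$, $\Spin(2r)$, of type A, B, C, D respectively. The natural representation, of dimension $d=r+1$, $2r+1$, $2r$, $2r$, associates with each element of $G$ a unitary matrix, well defined up to a scalar. We denote it by the same letter. Eigenvalues are always counted with multiplicity.

In type A we put $n=r+1$ and identify $\ft$ with the vectors of sum zero in $\R^n$, so that $\exp X$ has eigenvalues $e^{\im X_j}$. In the other types we put $n=r$ and $\ft=\R^n$, so that $\exp X$ has eigenvalues $e^{\pm\im X_j}$, and a further eigenvalue $1$ in type B.

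The \textbf{profile} of $h$ is the non-increasing sequence $y(h)$, where $y_j(h)\in[0,2\pi]$ is the length of a shortest closed arc containing all but at most $j-1$ eigenvalues of $h$. Thus $y_j(h)=0$ for $j\ge d$, and $y_1(h)=0$ if and only if $h\in Z$. If $s_1\ge s_2\ge\dots$ denote singular values, then
\[\min_{\lambda\in S^1}s_j(1-\lambda h)=2\sin(y_j(h)/4).\]
The right side lies between $y_j(h)/\pi$ and $y_j(h)/2$. So the inequality $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$ gives
\begin{equation}\label{eq:subadd}
y_{i+j-1}(gh)\le\tfrac\pi2\left(y_i(g)+y_j(h)\right).
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $h\in\U(d)$ have profile $y$.
\begin{enumerate}
\item If $h$ has $j$ disjoint pairs of eigenvalues, each at distance at least $\delta$, then $y_j\ge\delta$.
\item There are $\lfloor d/2\rfloor$ disjoint pairs of eigenvalues whose distances $\delta_1\ge\delta_2\ge\dots$ satisfy $y_{2j-1}\le2\delta_j$. Here $\delta_j:=0$ for $j>d/2$.
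\item We can write $h=\lambda e^{\im H}$ with $\lambda\in S^1$ and $H$ Hermitian, such that $s_{2j-1}(H)\le y_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Omitting $j-1$ eigenvalues leaves one of $j$ disjoint pairs intact, which proves the first claim. Now repeatedly remove two eigenvalues at maximal distance. Let $\lambda$ be the eigenvalue left over if $d$ is odd, and a member of the last pair otherwise. After $j-1$ steps all remaining eigenvalues are within $\delta_j$ of $\lambda$. Hence $y_{2j-1}\le2\delta_j$, and the principal logarithm $\im H$ of $\lambda^{-1}h$ satisfies $s_{2j-1}(H)\le\delta_j\le y_j$.
\end{proof}

\subsection{Domination}

For a sequence $y$ write $\sigma_{a,b}(y):=y_{a+1}+\dots+y_{a+b}$. Given $X\in\R^n$, arrange its coordinates so that $|X_1|\ge|X_2|\ge\dots$, extend by zeros, and put
\[x_i:=|X_i|,\qquad S_a:=X_1+\dots+X_a.\]
For a non-increasing sequence $y\ge0$ and an integer $k\ge1$ consider the conditions
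\begin{align}
\sigma_{a,b}(x)&\le k\,\sigma_{\lfloor a/k\rfloor,b}(y)&&\text{for all }a\ge0,\ b\ge1,\tag{D1}\label{D1}\\
|S_a|&\le k\,\sigma_{\lfloor a/k\rfloor,a}(y)&&\text{for all }a\ge1.\tag{D2}\label{D2}
\end{align}
Both get weaker as $k$ grows. We call $X\in\ft$ \textbf{$k$-dominated} by $y$ if \eqref{D1} holds and, in type A, also \eqref{D2} holds for some such arrangement.

There are only finitely many groups of rank $r\le8$. On each we fix a bi-invariant Riemannian metric. In this case we put $y(h):=(\dist(h,Z),0,0,\dots)$, and call $X\in\ft$ $k$-dominated by $y$ if $\|X\|\le ky_1$.

For $h\notin Z$ and $g\ne1$ define
\[\kappa_h(g):=\min\{k\ge1\mid g\text{ is conjugate to }\exp X\text{ with }X\in\ft\ k\text{-dominated by }y(h)\},\]
and let $\kappa_h(1):=0$. This number is finite because $y_1(h)>0$. It depends only on the position of $g$ in the torus and on the profile of $h$.

The following theorem is due to Thompson \cite{Thompson}. His proof uses Horn's conjecture, which was established in \cite{Klyachko,KT}; see \cite{ALV} for an account.

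\begin{theorem}\label{thm:thompson}
For Hermitian matrices $A,B$ of the same size there are unitaries $u,v$ such that $e^{\im A}e^{\im B}=e^{\im(uAu^*+vBv^*)}$.
\end{theorem}

\begin{proposition}\label{prop:lower}
Every $g\in D(h)^k$ is conjugate to $\exp X$ for some $X\in\ft$ which is $36k$-dominated by $y=y(h)$.
\end{proposition}

\begin{proof}
For $r\le8$ this holds because $\dist(g,1)\le2k\dist(h,Z)$. Let $r\ge9$. Passing to the universal cover, we may assume that $G$ is simply connected.

Take $H$ from Lemma~\ref{lem:pairs}. The matrix $g$ is a product of $k$ conjugates of $e^{\im H}$ and $k$ conjugates of $e^{-\im H}$. By Theorem~\ref{thm:thompson} it equals $e^{\im X}$, where $X$ is a sum of $k$ unitary conjugates of $H$ and $k$ of $-H$. We show that the vector of eigenvalues of $X$ satisfies \eqref{D1} and \eqref{D2} with $12k$ in place of $k$. Let $\|\cdot\|_{(b)}=s_1+\dots+s_b$ be the Ky Fan norm.

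Fix $a\ge0$ and put $q=\lfloor a/4k\rfloor$. Write $H=H'+H''$, where $H'$ retains the $2q$ eigenvalues of largest modulus. Then $s_{2j-1}(H'')\le y_{q+j}$, so $\|H''\|_{(b)}\le2\sigma_{q,b}(y)$. Accordingly $X=X'+X''$ with
\[\rk X'\le4kq\le a,\qquad\tr X'=0,\qquad\|X''\|_{(b)}\le4k\,\sigma_{q,b}(y).\]
Since $s_{a+j}(X)\le s_j(X'')$, we get $\sigma_{a,b}(x)\le4k\,\sigma_{q,b}(y)$.

For $a\ge d$ we have $S_a=\tr X=0$. For $1\le a<d$ let $P$ project onto the span of the first $a$ eigenvectors of $X$, and $P'$ onto the sum of the ranges of $P$ and $X'$. Then $\tr(P'X')=\tr X'=0$. Moreover $P'-P\le1-P$ is a projection of rank at most $a$. Hence
\begin{align*}
|S_a|=|\tr(PX)|&\le|\tr(P'X'')|+|\tr((P'-P)X)|\\
&\le\|X''\|_{(2a)}+\sigma_{a,a}(x)\le12k\,\sigma_{q,a}(y).
\end{align*}
This proves both inequalities, and with them the proposition in type A.

In the other types conjugate $g$ into $T$, and choose $\theta\in[-\pi,\pi]^r$ such that $g$ and $\exp\theta$ have the same matrix. The principal argument of $e^{\im\xi}$ has modulus at most $|\xi|$, so $\theta$ inherits \eqref{D1} from $X$. In type C we are done.

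In a spin group, $g$ may instead equal $\exp(\theta\pm2\pi e_j)$, where $j$ and the sign are arbitrary. If $12ky_1\ge\pi$, move the coordinate of largest modulus by $2\pi$ in the direction of the opposite sign. It remains the largest, and its modulus grows by at most $2\pi\le24ky_1$. So the new vector is $36k$-dominated. If $12ky_1<\pi$, then \eqref{D1} shows that no element of $D(h)^k$ has the eigenvalue $-1$. The principal logarithm is then a continuous map $D(h)^k\to\mathfrak{so}(d)$, and $g\mapsto g^{-1}\exp(\log g)$ maps the connected set $D(h)^k\ni1$ continuously to the kernel of $\Spin(d)\to\SO(d)$. It is therefore trivial, and $g=\exp\theta$.
\end{proof}

\section{Sums of elementary vectors}\label{sec:flows}

This section is purely combinatorial. Fix a non-increasing sequence $y\ge0$. A vector in $\R^n$ is \textbf{monomial}, respectively \textbf{binomial}, for $y$ if it has the form
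\[\sum_jf_je_{u_j},\qquad\text{respectively}\qquad\sum_jf_j(e_{u_j}-e_{v_j}).\]
Here $j$ runs through a finite set of positive integers, called labels, all the indices $u_j,v_j$ are distinct, and $|f_j|\le y_j$. In $\ft$ the word \textbf{elementary} means binomial in type A and monomial in types B, C, D.

An \textbf{edge} is a vector $f(e_u-e_v)$ with $u\ne v$, thought of as a flow $f$ from $u$ to $v$. A \textbf{half-edge} is a vector $fe_u$. A finite list of edges, or of half-edges, has \textbf{load} at most $M$ if every index occurs in at most $M$ members and, for every $j\ge0$, at most $Mj$ members satisfy $|f|>y_{j+1}$.

\begin{lemma}\label{lem:color}
The sum of a list of edges (half-edges) of load at most $M$ is a sum of $3M$ binomial (monomial) vectors for $y$.
\end{lemma}

\begin{proof}
Sort the list by decreasing $|f|$ and give the $s$-th member the label $j=\lceil s/M\rceil$. Then $|f|\le y_j$, and no label is used more than $M$ times. A member shares a label or an index with fewer than $3M$ others. So we can color the list greedily with $3M$ colors, such that members of equal color share neither. Now sum each color class.
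\end{proof}

Fix $X\in\R^n$ satisfying \eqref{D1}, with coordinates arranged by decreasing modulus. Put
\[K:=2k,\qquad Y_t:=y_{\lceil t/K\rceil},\qquad W_t:=Y_1+\dots+Y_t,\qquad J_t:=(W_{t-1},W_t],\]
with $W_0=0$. For $a\ge0$ and $s\ge1$ we have $a+s\le K(\lfloor a/k\rfloor+\lceil s/k\rceil)$, so $Y_{a+s}\ge y_{\lfloor a/k\rfloor+\lceil s/k\rceil}$. Summing over $s\le kb$ gives
\begin{equation}\label{eq:window}
k\,\sigma_{\lfloor a/k\rfloor,b}(y)\le W_{a+kb}-W_a.
\end{equation}
The length of an interval $J$ is denoted by $|J|$.

\begin{lemma}\label{lem:first}
There are reals $\phi_{it}$, for $i\in[n]$ and $t\ge1$, with the following properties.
\begin{enumerate}
\item $\sum_t\phi_{it}=X_i$ and $\sum_i|\phi_{it}|\le2Y_t$.
\item If $\phi_{it}\ne0$, then $i\le t\le ki$.
\item For every $\tau$, at most $2\tau$ of the $\phi_{it}$ with $t\le\tau$ are non-zero.
\item For every $i$, at most $k+1$ of the $\phi_{it}$ are non-zero.
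\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_0=0$ and
\[\beta_i:=\max_{0\le a<i}\left(W_a+\tfrac12(x_{a+1}+\dots+x_i)\right),\qquad P_i:=(\beta_i-x_i/2,\ \beta_i].\]
The left end of $P_i$ is $\max(W_{i-1},\beta_{i-1})$. So the $P_i$ are disjoint and lie in increasing order. By \eqref{D1} and \eqref{eq:window} we have $P_i\subset(W_{i-1},W_{ki}]$. Define $\phi_{it}:=2\sgn(X_i)|P_i\cap J_t|$. The first two claims follow.

As both families of intervals are ordered, the pairs $(i,t)$ with $\phi_{it}\ne0$ form a chain in the product order. So $i+t$ takes each value at most once, which gives the third claim.

Suppose that $\phi_{it}\ne0$. Let $a$ attain the maximum defining $\beta_i$, and put $\sigma=x_{a+1}+\dots+x_i\ge(i-a)x_i$. Then $t>a$ and $W_{t-1}<\beta_i=W_a+\sigma/2$. By \eqref{D1} and \eqref{eq:window},
\[\sigma\le W_{a+k(i-a)}-W_a\le W_{t-1}-W_a+k(i-a)Y_t<\sigma/2+k(i-a)Y_t.\]
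Hence $|J_t|=Y_t>x_i/2k=|P_i|/k$. At most $k+1$ disjoint intervals of this length can meet $P_i$.
\end{proof}

\begin{lemma}\label{lem:second}
Assume in addition that $X$ has sum zero and satisfies \eqref{D2}. Then there are reals $\psi_{st}$, for $s,t\in[kn]$, with the following properties.
\begin{enumerate}
\item $\sum_t\psi_{pt}-\sum_s\psi_{sp}=\sum_i\phi_{ip}$ for every $p\in[kn]$.
\item If $\psi_{st}\ne0$, then $s<t\le Ks$ and $|\psi_{st}|\le3Y_t$.
\item For every $\tau$, at most $2\tau$ of the $\psi_{st}$ with $t\le\tau$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_s:=\sum_{t\le s}\sum_i\phi_{it}$. Then $R_0=R_{kn}=0$ and $|R_s-R_{s-1}|\le2Y_s$. By Lemma~\ref{lem:first} we have $R_s=S_s-\sum_{i\le s<t}\phi_{it}$. Using \eqref{D2} and \eqref{eq:window} we obtain
\[|R_s|\le(W_{s+ks}-W_s)+2(W_{ks}-W_s)\le3(W_{Ks}-W_s).\]
The sequence $\gamma_s:=W_s+|R_s|/3$, for $0\le s\le kn$, is thus non-decreasing and satisfies $\gamma_s\le\min(W_{Ks},W_{kn})$. Define
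\[Q_s:=(\max(W_s,\gamma_{s-1}),\ \gamma_s],\qquad\psi_{st}:=3\sgn(R_s)|Q_s\cap J_t|.\]
The $Q_s$ are disjoint and lie in increasing order. The last two claims follow as in Lemma~\ref{lem:first}.

Fix $p$. The sets $Q_s\cap(W_p,\infty)$ with $s\le p$ partition the interval $(W_p,\gamma_p]$, which has length $|R_p|/3$. If such a set is non-empty, then $|R_s|>3(W_p-W_s)\ge|R_p-R_s|$, so $R_s$ and $R_p$ have the same sign. Therefore
\[\sum_{s\le p<t}\psi_{st}=R_p.\]
Subtracting the same identity for $p-1$ gives the first claim.
\end{proof}

\begin{proposition}\label{prop:flows}
If $X\in\R^n$ satisfies \eqref{D1}, it is a sum of $24k$ monomial vectors for $y$. If moreover $X$ has sum zero and satisfies \eqref{D2}, it is a sum of $342k$ binomial vectors for $y$.
\end{proposition}

\begin{proof}
Note that $Y_t>y_{j+1}$ implies $t\le Kj$. So by Lemma~\ref{lem:first} the non-zero half-edges $\frac12\phi_{it}e_i$ form a list of load at most $4k$ with sum $X/2$. Lemma~\ref{lem:color} gives the first statement.

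For the second, form a graph with terminal vertices $i\in[n]$ and a separate set of auxiliary vertices $t\in[kn]$. Each non-zero $\phi_{it}$ gives an edge carrying this flow from the terminal $i$ to the auxiliary vertex $t$. Each non-zero $\psi_{st}$ gives an edge from the auxiliary vertex $s$ to the auxiliary vertex $t$. In both cases we call $t$ the height of the edge. The net outflow is $X_i$ at the terminal $i$, and zero at auxiliary vertices. An edge of height $t$ has flow of modulus at most $3Y_t$, and at most $4\tau$ edges have height at most $\tau$. Terminals have degree at most $k+1$. It remains to reduce the number and the degrees of the auxiliary vertices.

Let $2^{p_0}\le n<2^{p_0+1}$. For $0\le p<p_0$ merge the auxiliary vertices in $[2^p,2^{p+1})$ into one vertex $\omega_p$. Merge all remaining auxiliary vertices into $\omega_{p_0}$, and delete loops. An edge at $\omega_p$ has height between $2^p$ and $2^{p+1}K$. So there are at most $8K2^p$ such edges. Their inflows have modulus at most $3Y_{2^p}$ and sum zero.

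Order these edges so that all partial sums of the inflows have modulus at most $3Y_{2^p}$. This is achieved by always choosing a next term whose sign is opposite to that of the current sum. Cut the ordered list into $2^p$ consecutive, possibly empty, groups of at most $8K$ edges. Replace $\omega_p$ by a path with $2^p$ vertices, and attach one group to each vertex. Let the edges of the path carry the corresponding partial sums. Then every new vertex has net outflow zero and degree at most $8K+2$.

There are now fewer than $2n$ auxiliary vertices. Identify them with terminals, at most two with each, and delete loops again. We obtain a list of edges on $[n]$ with sum $X$, in which every index occurs at most $k+1+2(8K+2)\le19K$ times. An edge with $|f|>3y_{j+1}$ either has height at most $Kj$, or belongs to a path with $2^p\le Kj$. So there are at most $4Kj+2Kj$ of these. Thus $X/3$ is the sum of a list of load at most $19K=38k$, and Lemma~\ref{lem:color} finishes the proof.
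\end{proof}

\section{Bounded generation in compact connected simple Lie groups}\label{sec:generation}

\subsection{Products of root subgroups}

We view a root $\alpha$ as a character of $T$, and let $\alpha^\vee\in\ft$ be its coroot. The associated homomorphism $\SU(2)\to G$ sends $\diag(e^{\im f},e^{-\im f})$ to $\exp(f\alpha^\vee)$. A \textbf{box} of $h$ is a set
\[B=\Bigl\{\exp\sum_{\alpha\in\Psi}f_\alpha\alpha^\vee\Bigm||f_\alpha|\le\angle(\alpha(t))\Bigr\},\]
where $t\in C(h)\cap T$ and $\Psi$ is a set of pairwise strongly orthogonal roots. The Weyl group permutes the boxes of $h$.

\begin{lemma}\label{lem:box}
Every box $B$ of $h$ satisfies $B\subset D(h)$, and $zB\subset C(h)^2$ for some $z\in T$.
\end{lemma}

\begin{proof}
Write $\alpha(t)=e^{\im\delta_\alpha}$ with $|\delta_\alpha|\le\pi$, and put $s=\exp\sum_\alpha\frac12\delta_\alpha\alpha^\vee$. The copies of $\SU(2)$ belonging to $\Psi$ commute with each other. Let $L$ be their product. The element $c=ts^{-1}$ lies in the kernel of every $\alpha\in\Psi$, so it centralizes $L$.

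In $\SU(2)$ the square of the class of $\diag(e^{\im\delta/2},e^{-\im\delta/2})$ is connected and contains $1$ and $\diag(e^{\im\delta},e^{-\im\delta})$. By continuity of the trace it contains $\diag(e^{\im f},e^{-\im f})$ for all $|f|\le|\delta|$. So every $b\in B$ is a product $s's''$ of two $L$-conjugates of $s$. As $s$ is $L$-conjugate to $s^{-1}$, we get $b=(cs')(c^{-1}s'')\in D(h)$. Also $c^2b=(cs')(cs'')\in C(h)^2$.
\end{proof}

\begin{lemma}\label{lem:small}
For each $G$ with a fixed bi-invariant Riemannian metric there is a constant $c_G$ such that, for all $h$ and $k\ge1$, the set $\{\exp X\mid X\in\ft,\ \|X\|\le k\dist(h,Z)\}$ lies in a product of at most $c_Gk$ boxes of $h$.
\end{lemma}

\begin{proof}
We may assume $h\in T\setminus Z$. The roots embed the compact Lie group $T/Z$ into a torus, and such an embedding is bi-Lipschitz. So some root satisfies $\angle(\alpha(h))\ge c'\dist(h,Z)$, where $c'>0$ depends only on $G$. The Weyl group acts irreducibly on $\ft$, so the orbit of $\alpha^\vee$ contains a basis. The coordinates of $X$ in this basis have modulus at most $c''k\dist(h,Z)$, with $c''$ depending only on $G$. Each coordinate is covered by $\lceil c''/c'\rceil k$ boxes.
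\end{proof}

For the next two lemmas let $r\ge9$. The vectors $e_u-e_v$, and outside type A also $e_u+e_v$, are coroots. Those with disjoint supports belong to strongly orthogonal roots. The Weyl group contains all permutations of the coordinates, and outside type A all changes of an even number of signs.

In types B, C, D we attach further data to the matrix of $h$. For a sign $\epsilon=\pm1$, list the angles of the $r$ pairs of eigenvalues of $\epsilon h$ as $\pi\ge\theta_1\ge\dots\ge\theta_r\ge0$. In type B the unpaired eigenvalue $\epsilon$ is left out. We choose $\epsilon$ so that $\theta_j\le\pi/2$ for all $j>\lfloor r/2\rfloor$. We call $h$ \textbf{odd} if the type is B and $\epsilon=-1$. Finally put $\rho=\lfloor(r-1)/2\rfloor$.

\begin{lemma}\label{lem:angles}
In types B, C, D the following hold for $y=y(h)$ and $j\le r$.
\begin{enumerate}
\item $y_{2j}\le2\theta_j$. If $h$ is not odd, also $y_1\le2\theta_1$.
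\item $\theta_j\le2y_{\lceil j/3\rceil}$.
\item The set $\{\exp\sum_{j\le\rho}f_je_j\mid|f_j|\le\theta_j\}$ lies in a product of two boxes of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc of length $2\theta_j$ centered at $\epsilon$ misses at most $2j-2$ eigenvalues of $h$, or $2j-1$ if $h$ is odd. This gives the first claim.

For $j\le\rho$ put $j'=r+1-j$. Then $\theta_{j'}\le\pi/2$, and so
\[\angle(e^{\im(\theta_j+\theta_{j'})})\ge\min(\theta_j,\pi/2)\ge\theta_j/2.\]
Apply Lemma~\ref{lem:pairs} to the pairs of eigenvalues $\epsilon e^{\im\theta_j},\epsilon e^{-\im\theta_{j'}}$ to get $y_j\ge\theta_j/2$ for $j\le\rho$. The second claim follows, since $r\le3\rho$.

The coordinate $\rho+1$ belongs to none of the pairs $\{j,j'\}$. Hence the Weyl group realizes all sign changes on these pairs. Consequently there is a box containing all $\exp\sum_{j\le\rho}f_j(e_j+e_{j'})$ with $|f_j|\le\theta_j/2$, and another such box with $e_j-e_{j'}$ in place of $e_j+e_{j'}$. Their product proves the third claim.
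\end{proof}

\begin{lemma}\label{lem:elementary}
Fix a set of labels $j$ and distinct indices $u_j$ (and $v_j$ in type A). There is a product of at most $36$ boxes of $h$ which contains $\exp V$ for every vector $V$ that is elementary for $y=y(h)$ with these labels and indices.
\end{lemma}

\begin{proof}
Labels $j\ge d$ can be ignored, since $y_j=0$ for them.

In type A treat the labels $j=2l-1$ and $j=2l$ separately. In either case $y_j\le2\delta_l$, in the notation of Lemma~\ref{lem:pairs}. Conjugate $h$ to a diagonal matrix whose $l$-th pair of eigenvalues occupies the positions $u_j,v_j$. Two copies of the resulting box take care of all labels of the given parity. So four boxes suffice.

In the other types write the labels $2\le j\le2r$ as $j=8l+s$ with $2\le s\le9$ and $l\ge0$. Then $l+1\le(r+3)/4\le\rho$ and $y_j\le y_{2(l+1)}\le2\theta_{l+1}$. For fixed $s$, permute the coordinates so that $u_j=l+1$. By Lemma~\ref{lem:angles}, four boxes suffice for each of the eight values of $s$. If $h$ is not odd, four more suffice for the label $1$. If $h$ is odd, some short root takes a value of angle $\pi-\theta_r\ge\pi/2$ on a conjugate of $h$ in $T$. We can arrange that its coroot is $2e_{u_1}$. The corresponding box contains $\exp(fe_{u_1})$ for all $|f|\le\pi$, and two copies suffice for the label $1$.
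\end{proof}

\subsection{Word lengths and covering numbers}

\begin{theorem}\label{thm:word}
For every compact connected quasisimple Lie group $G$, all $g\in G$ and all $h\in G\setminus Z$,
\[|g|_h\asymp\kappa_h(g)\qquad\text{and}\qquad\|g\|_h\asymp\min_{m\in\mathbb Z}\left(|m|+\kappa_h(gh^{-m})\right).\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} gives $\kappa_h(g)\le36|g|_h$. Conversely, let $X$ be $k$-dominated by $y(h)$. If $r\ge9$, then $X$ is a sum of at most $342k$ elementary vectors by Proposition~\ref{prop:flows}. So $\exp X$ lies in a product of $O(k)$ boxes by Lemma~\ref{lem:elementary}. For the finitely many groups with $r\le8$ the same holds by Lemma~\ref{lem:small}. Lemma~\ref{lem:box} now gives $|g|_h=O(\kappa_h(g))$. The second formula follows from Lemma~\ref{lem:twolengths}.
\end{proof}

The minimum over $m$ cannot be omitted. For $h=\diag(-1,1,\dots,1)\in\PU(n)$ we have $\|h\|_h=1$. But an element of $D(h)^k$ has a lift $u$ of determinant $1$ with $\rk(1-u)\le2k$, which forces $|h|_h\ge(n-1)/2$.

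Define an invariant pseudo length function on $G$ by
\[\ell(h):=\frac1d\min_{\lambda\in S^1}\|1-\lambda h\|_1\]
if $r\ge9$, where $\|\cdot\|_1$ is the trace norm, and by $\ell(h):=\dist(h,Z)$ if $r\le8$.

\begin{corollary}\label{cor:cover}
For $h\notin Z$ the least $k$ with $C(h)^k=G$ satisfies $k\asymp1/\ell(h)$. Also $\max_g\|g\|_h\asymp1/\ell(h)$.
\end{corollary}

\begin{proof}
We have $\|g\|_h\ge\ell(g)/\ell(h)$. For $r\ge9$ there is an element $g$ with $\lfloor d/2\rfloor$ eigenvalues $\im$ and as many eigenvalues $-\im$, and it has $\ell(g)\ge1/2$. There are only finitely many other groups, so the lower bounds follow.

For the upper bounds it suffices to show that $T$ is a product of $k'=O(1/\ell(h))$ boxes. Indeed, by Lemma~\ref{lem:box} the set $C(h)^{2k'}$ then contains a translate $zT=T$, and so equals $G$. For $r\le8$ use Lemma~\ref{lem:small}.

Let $r\ge9$, $y=y(h)$ and $\Sigma=\sum_jy_j$. Lemma~\ref{lem:pairs} gives $d\,\ell(h)\le\|H\|_1\le2\Sigma$, so $k:=\lceil4\pi d/\Sigma\rceil=O(1/\ell(h))$. For $q\le d/k$ we have $y_1+\dots+y_q\le\Sigma/2$. By monotonicity $k\,\sigma_{q,b}(y)\ge kb\Sigma/2d\ge2\pi b$ for $b\le d$. Thus $(2\pi,\dots,2\pi)\in\R^p$ satisfies \eqref{D1} for every $p\le d$, and is a sum of $24k$ monomial vectors. Rescaling coordinates, we write every vector of $[-2\pi,2\pi]^p$ as a sum of $24k$ monomial vectors with these same labels and indices.

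In types B, C, D we have $T=\exp[-2\pi,2\pi]^r$, and Lemma~\ref{lem:elementary} applies. In type A, the substitutions $e_u\mapsto e_{2u-1}-e_{2u}$ and $e_u\mapsto e_{2u}-e_{2u+1}$ turn monomial into binomial vectors. As $T$ is the product of the circles $\exp\R(e_i-e_{i+1})$, Lemma~\ref{lem:elementary} applies again.
\end{proof}

\section{Ultraproducts of compact connected simple Lie groups}\label{sec:ultra}

Let $\bs G=\prod_\fu G_\nu$ be an ultraproduct of compact connected quasisimple Lie groups. Let $\mathfrak N$ be its lattice of normal subgroups and $N(\bs h)$ the normal closure of $\bs h$. We usually drop the index $\nu$. Statements about bold symbols are meant for $\fu$-almost all $\nu$, with constants independent of $\nu$.

If the rank is bounded, then $\bs G$ is an ultrapower of one group. If this group is simple, Lemmas~\ref{lem:box} and~\ref{lem:small} show that $\dist(g,1)\le\dist(h,1)$ implies $\bs g\in N(\bs h)$. So of any two elements one lies in the normal closure of the other, and $\mathfrak N$ is linearly ordered, as in \cite[Theorem~4.11]{StT}. For the rest of this section we assume $\lim_\fu r_\nu=\infty$. We may then suppose that all $G_\nu$ have rank at least $9$ and the same type.

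\subsection{Normal subgroups of ultraproducts}

Let $\bs M$ be the ultraproduct of the sets of non-increasing sequences with values in $[0,2\pi]$ and support in $[2r_\nu]$. For an integer $c\ge1$ write
\[y^{(c)}_j:=c\,y_{\lceil j/c\rceil}.\]
We put $\bs y\preceq\bs z$ if $y\le z^{(c)}$ for some $c$, and write $\equiv$ for the associated equivalence relation. Every class has a representative with values in $[0,1]$ and support in $[r_\nu]$, so $\bs M/{\equiv}$ is the ordered set considered in \cite{StT}. It is a distributive lattice under pointwise minimum and maximum.

An \textbf{ideal} is a non-empty subset of $\bs M$ closed under maxima and closed downwards under $\preceq$. The ideals form a lattice $\mathfrak I$, which is distributive, being the ideal lattice of a distributive lattice. The \textbf{level} of a normal subgroup is the ideal generated by the profiles of its elements.

For an ideal $I$ let
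\[\bs G_I:=\{\bs g\in\bs G\mid y(\bs g)\in I\}.\]
This is a normal subgroup by \eqref{eq:subadd}. Let $\bs E_I$ be the normal subgroup generated by all $\exp\bs V$, where $\bs V$ is elementary for some member of $I$.

\begin{lemma}\label{lem:realize}
Let $\bs y\in\bs M$.
\begin{enumerate}
\item If $\bs V$ is elementary for $\bs y$, then $y(\exp\bs V)\preceq\bs y$. For a suitable such $\bs V$ we have $y(\exp\bs V)\equiv\bs y$.
\item If $\bs V$ is elementary for $\bs y$ and $\bs y\preceq\max(y(\bs h_1),\dots,y(\bs h_p))$, then $\exp\bs V$ is a finite product of elements of $D(\bs h_1)\cup\dots\cup D(\bs h_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All but $2j-2$ eigenvalues of $\exp V$ have angle at most $y_j$, so $y_{2j-1}(\exp V)\le2y_j$. Now take the coefficients $f_j=y_j/4$ for $j\le\lceil r/2\rceil$. Lemma~\ref{lem:pairs}, applied to the pairs $e^{\pm\im f_j}$, gives $y_j\le2y_j(\exp V)$ for these $j$. Hence $y\le y(\exp V)^{(4)}$.

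For the second claim let $c$ witness the relation $\preceq$. Group the labels $j$ of $V$ according to their residue modulo $c$ and to an $i$ for which $y_j\le c\,y_{\lceil j/c\rceil}(h_i)$. Divide each part by $c$ and replace the label $j$ by $\lceil j/c\rceil$. This writes $V$ as a sum of $pc^2$ vectors, each elementary for some $y(h_i)$. Apply Lemmas~\ref{lem:elementary} and~\ref{lem:box}.
\end{proof}

\begin{proposition}\label{prop:criterion}
An element of $\bs G$ lies in $\bs E_I$ if and only if it is conjugate to $\exp\bs X$, where $\bs X\in\prod_\fu\ft_\nu$ has coordinates arranged by decreasing modulus and satisfies, for some $\bs y\in I$, some $c$ and all $a\ge1$,
\begin{equation}\label{eq:criterion}
|X_a|\le y^{(c)}_a\qquad\text{and, in type A,}\qquad\frac{|X_1+\dots+X_a|}{a}\le y^{(c)}_a.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bs g\in\bs E_I$. Since $I$ is closed under maxima, Lemma~\ref{lem:realize} gives one element $\bs h\in\bs G_I$ and an integer $k$ with $\bs g\in D(\bs h)^k$. By Proposition~\ref{prop:lower}, $\bs g$ is conjugate to $\exp\bs X$ with $X$ $c$-dominated by $y=y(h)$, where $c=36k$. Now \eqref{D1} with $b=1$ and \eqref{D2} imply \eqref{eq:criterion}.

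Conversely assume \eqref{eq:criterion}. Put $z_j=y_{\lceil j/2c\rceil}$ for $j\le2r$ and $z_j=0$ otherwise. Then $\bs z\in I$, and $x_a\le cz_a$ for all $a$, which gives \eqref{D1} for $z$ and $c$. In type A we have $S_a=0$ for $a>r$, while for $a\le r$
\[|S_a|\le ca\,z_{2a}\le c\,\sigma_{\lfloor a/c\rfloor,a}(z).\]
So $X$ is $c$-dominated by $z$, and $\exp\bs X\in\bs E_I$ by Proposition~\ref{prop:flows}.
\end{proof}

\begin{theorem}\label{thm:sandwich}
Let $I$ be an ideal. Then $\bs E_I=[\bs G,\bs G_I]$, and the normal subgroups of level $I$ are exactly the subgroups $\bs N$ with
\[\bs E_I\le\bs N\le\bs G_I.\]
In particular $N(\bs h)=\langle\bs h\rangle\bs E_I$, where $I$ is the ideal generated by $y(\bs h)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:realize} we have $\bs E_I\le\bs G_I$, and both groups have level $I$. If $\bs h\in\bs G_I$, then $D(\bs h)\subset\bs E_I$ by Propositions~\ref{prop:lower} and~\ref{prop:flows}. So $[\bs G,\bs G_I]\le\bs E_I$. Hence every subgroup between $\bs E_I$ and $\bs G_I$ is normal and has level $I$.

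Let $\bs N$ be normal of level $I$. Then $\bs N\le\bs G_I$ by definition. For $\bs h\in\bs N$ we have $D(\bs h)\subset[\bs G,\bs N]$. The second part of Lemma~\ref{lem:realize} therefore gives $\bs E_I\le[\bs G,\bs N]\le\bs N$. Taking $\bs N=\bs G_I$ shows $\bs E_I=[\bs G,\bs G_I]$. Finally, if $y(\bs h)$ generates $I$, then $N(\bs h)$ has level $I$, and the last statement follows.
\end{proof}

\subsection{The lattice of normal subgroups}

From now on the groups $G_\nu$ are simple. We examine the abelian groups
\[\bs A_I:=\bs G_I/\bs E_I.\]
Let $I_0$ be the ideal generated by $(1,0,0,\dots)$. It consists of the sequences of bounded support.

\begin{proposition}\label{prop:quotients}
\leavevmode
\begin{enumerate}
\item In types C and D the group $\bs A_I$ is trivial.
\item In type B it has order $2$ if $I_0\subset I\ne\bs M$, and is trivial otherwise.
\item In type A it is divisible, and $\bs A_{I_0}\cong\prod_\fu S^1$.
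\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bs g\in\bs G_I$ in type B, C or D, with angles $\theta_j$ as in Lemma~\ref{lem:angles}. If $g$ is not odd, it is conjugate to $\exp X$ with $|X_j|=\theta_j$, because in types C and D the matrix $-1$ represents the identity of $G$. Since $\theta\le y(g)^{(3)}$, Proposition~\ref{prop:criterion} gives $\bs g\in\bs E_I$. This proves the first claim.

In type B we have $G=\SO(2r+1)$. Put $w=\exp(\pi,\dots,\pi)$, an involution with profile $(\pi,0,0,\dots)$. If $g$ is odd, it is conjugate to $w\exp X$ with $|X_j|=\theta_j$. Moreover its eigenvalues $1$ and $-e^{\im\theta_r}$ have distance at least $\pi/2$, so $I_0\subset I$. Thus $\bs A_I$ is trivial if $I_0\not\subset I$, and is generated by $\bs w$ otherwise. If $\exp X$ is conjugate to $w$, all coordinates of $X$ have modulus at least $\pi$. By Proposition~\ref{prop:criterion}, therefore,
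\begin{equation}\label{eq:w}
\bs w\in\bs E_I\iff y_{\lceil r/c\rceil}\ge1/c\ \text{ for some }\bs y\in I\text{ and some }c\iff I=\bs M.
\end{equation}
This proves the second claim.

In type A we have $G=\PU(n)$. Write $g=\lambda e^{\im H}$ as in Lemma~\ref{lem:pairs}. Then $e^{\im H/m}$ is an $m$-th root of $g$ in $G$, with $y_{2j-1}(e^{\im H/m})\le2y_j(g)$. So $\bs G_I$ and $\bs A_I$ are divisible.

An element $\bs g$ lies in $\bs G_{I_0}$ if and only if it has a lift $\bs u\in\prod_\fu\U(n_\nu)$ with $\rk(1-u)$ bounded. This lift is unique, as $n_\nu\to\infty$ along $\fu$. Hence $\bs g\mapsto\det\bs u$ is a homomorphism onto $\prod_\fu S^1$. It is invariant under conjugation by $\bs G$, so it vanishes on $\bs E_{I_0}=[\bs G,\bs G_{I_0}]$. If $\det\bs u=1$, then $u$ is conjugate to $\exp X$, where $X\in\ft$ has a bounded number of non-zero coordinates, all of bounded size. Such an $X$ satisfies \eqref{eq:criterion} with $y=(1,0,0,\dots)$. So the kernel is exactly $\bs E_{I_0}$.
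\end{proof}

\begin{theorem}\label{thm:lattice}
In types C and D the level is an isomorphism $\mathfrak N\to\mathfrak I$, and $\bs g\in N(\bs h)$ if and only if $y(\bs g)\preceq y(\bs h)$. In type B the lattice $\mathfrak N$ is isomorphic to
\[\{(I,0)\mid I\ne\bs M\}\cup\{(I,1)\mid I_0\subset I\},\]
which is a sublattice of $\mathfrak I\times\{0,1\}$ and hence distributive. In type A the lattice $\mathfrak N$ is not distributive.
\end{theorem}

\begin{proof}
The level is a lattice homomorphism in every type. Indeed, if $\bs N,\bs N'$ have levels $I,I'$, then
\[\bs E_{I\cap I'}\le\bs N\cap\bs N'\le\bs G_{I\cap I'}\qquad\text{and}\qquad\bs N,\bs N'\le\bs N\bs N'\le\bs G_{I\vee I'}.\]
The claims for types C and D now follow from Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:quotients}.

In type B send $\bs N$ of level $I$ to $(I,1)$ if $\bs w\in\bs N$, and to $(I,0)$ otherwise. In the first case $\bs N=\bs G_I$, in the second $\bs N=\bs E_I$. So the map is a bijection onto the stated set, and it preserves meets. For joins, suppose that neither $\bs N$ nor $\bs N'$ contains $\bs w$. Then they equal $\bs E_I$ and $\bs E_{I'}$ with $I,I'\ne\bs M$. If the inequality in \eqref{eq:w} holds for a maximum of two sequences, it holds for one of them, since $\fu$ is an ultrafilter. Hence $I\vee I'\ne\bs M$, and $\bs w\notin\bs E_{I\vee I'}\supset\bs N\bs N'$. Thus joins are preserved as well.

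In type A the interval between $\bs E_{I_0}$ and $\bs G_{I_0}$ is the subgroup lattice of $\prod_\fu S^1$. This group contains a copy of $\mathbb Z^2$. The subgroups generated by $(1,0)$, $(0,1)$ and $(1,1)$ intersect pairwise trivially, although the third lies in the sum of the first two. This violates the distributive law.
\end{proof}

\section{Conclusion}

Ultraproducts of finite simple groups are treated in \cite{StT,ScT}. The remaining compact simple groups are covered by the following summary of Theorem~\ref{thm:word}, Corollary~\ref{cor:cover} and Section~\ref{sec:ultra}. Its last three parts replace the first part of the Main Theorem of \cite{StT}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be a compact connected quasisimple Lie group and $h\in G$ non-central.
\begin{enumerate}
\item Up to universal factors, the word length of $g\in G$ in the conjugates of $h^{\pm1}$ is $\min_{m\in\mathbb Z}\left(|m|+\kappa_h(gh^{-m})\right)$, and the covering number of $C(h)$ is $1/\ell(h)$.
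\end{enumerate}
Let $\bs G$ be an ultraproduct of such groups whose ranks tend to infinity along the ultrafilter.
\begin{enumerate}\setcounter{enumi}{1}
\item The normal subgroups of $\bs G$ correspond bijectively to the pairs consisting of an ideal $I$ of $\bs M/{\equiv}$ and a subgroup of the abelian group $\bs G_I/\bs E_I$. Here $\bs G_I$ consists of the elements with profile in $I$, and $\bs E_I=[\bs G,\bs G_I]$ is described by \eqref{eq:criterion}.
\end{enumerate}
Assume moreover that the factors are simple.
\begin{enumerate}\setcounter{enumi}{2}
\item In types C and D the normal closures of elements form a lattice isomorphic to $\bs M/{\equiv}$, and $\mathfrak N$ is isomorphic to the distributive lattice $\mathfrak I$ of its ideals.
\item In type B the lattice $\mathfrak N$ is the distributive sublattice of $\mathfrak I\times\{0,1\}$ given in Theorem~\ref{thm:lattice}.
\item In type A all groups $\bs G_I/\bs E_I$ are divisible, and $\mathfrak N$ contains the subgroup lattice of $\prod_\fu S^1$ as an interval.
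\end{enumerate}
Consequently, the lattice of normal subgroups of an ultraproduct of compact connected simple Lie groups is distributive if and only if the ultraproduct is not of type A and unbounded rank.
\end{theorem}

\end{document}
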